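\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{On generic alignment of flocks of arbitrary size with local communication}
\author{Claude}
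\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether almost every Cucker--Smale flock on the torus aligns when communication is purely local. For smooth kernels, any number of agents and any dimension, we prove that almost no solution breaks up into two or more uniformly connected flocks. As a consequence, almost every solution either aligns exponentially fast, or its velocities settle more slowly than an explicit power of time. The proof rests on a Liouville theorem for a corrected phase volume, which survives the contraction inside the flocks. When the kernel has a threshold and the links are updated at discrete times, we prove generic alignment in full, with no assumption on connectivity or on the range of communication. This covers the discrete-time Cucker--Smale and Motsch--Tadmor systems with an indicator kernel. We obtain the same conclusion for the noiseless Vicsek model with headings in a hemisphere and an arbitrarily small hysteresis.
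\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider $N$ agents on the torus $\T^d=\R^d/2\pi\Z^d$ which obey the Cucker--Smale law \cite{CS}
\begin{equation}\label{e:CS}
\left\{
\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i),
\end{aligned}\right.
\qquad (x_i,v_i)\in\T^d\times\R^d.
\end{equation}
Throughout, the kernel $\phi\geq0$ is even and does not vanish identically. A solution \emph{aligns} if all velocities tend to a common limit, which for \eqref{e:CS} is the conserved mean $\bar v$. For a continuous positive kernel this always happens. Our concern is with local kernels, supported in a ball of radius $r_0$ which may be as small as one likes.

Most results for local kernels assume that the communication graph remains connected in some sense, as in the work of Jadbabaie, Lin and Morse \cite{JLM}. Others deduce connectivity from a well connected initial state together with strong coupling or slow motion, see \cite{CLG,MPT}. Dietert and Shvydkoy \cite{DS} proved that on the circle no such hypothesis is needed: every solution aligns. They also observed that this fails for $d\geq2$, because two agents can travel forever along parallel closed geodesics with different speeds. Since these examples form a null set, they suggested that alignment might hold in a probabilistic sense.

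Shvydkoy \cite{S} formulated this as the \emph{generic alignment conjecture}: Lebesgue almost every solution of \eqref{e:CS} aligns. He proved the following:
\begin{itemize}
\item the conjecture holds for $N=2$;
\item for any $N$ and almost every datum, at least two agents align;
\item the conjecture holds for a sticky particle model, formally of infinite coupling strength.
\end{itemize}
The obstacle to larger flocks is easy to describe. Two groups can avoid each other only if their relative velocity tends to a resonant vector, and resonant vectors form a null set. One would like to say that a positive volume cannot flow into a null set. However, the divergence of \eqref{e:CS} is $-\frac dN\sum_{i\neq j}\phi(x_i-x_j)$. As soon as two agents stay in contact, the phase volume collapses and the argument is void.

In this paper we construct a volume which does not collapse. It involves the positions of all agents but only the mean velocity of each group. We correct the positions by the distance the agents would slide before friction within their group stops them. The corrected volume, weighted by a determinant of the graph Laplacian, is then conserved up to errors that are integrable in time.

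To state the result we need two definitions. Along any solution the velocities converge, $v_i(t)\to v_i^\infty$, see Section~\ref{s:prelim}. Join $i$ and $j$ by an edge if
\begin{equation}\label{e:persist}
\int_0^\infty\phi(x_i-x_j)\dt=\infty,
\end{equation}
and call the connected components of this graph \emph{clusters}. Agents of one cluster have the same limiting velocity. A cluster is \emph{cohesive} if there is $c>0$ such that, at every sufficiently large time, it is connected through its own pairs with $\phi(x_i-x_j)\geq c$. The pairs may change with time, and a single agent is cohesive.

\begin{theorem}[Smooth kernels]\label{t:smooth}
Let $\phi\in C^2(\T^d)$, and let $N$ and $d$ be arbitrary. For almost every initial datum the solution of \eqref{e:CS} has the following properties.
\begin{itemize}
\item[(i)] If all its clusters are cohesive, then there is only one cluster.
\item[(ii)] Let $m\geq2$ be such that $\phi^{1/m}$ is Lipschitz ($m=2$ is always admissible). Then either $v_i\to\bar v$ exponentially fast for all $i$, and the points $x_i-t\bar v$ converge to a connected configuration, or
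\begin{equation}\label{e:slow}
\limsup_{t\to\infty}\,t^\gamma\max_i|v_i(t)-v_i^\infty|=\infty\quad\text{for every }\gamma>1+\frac1m.
\end{equation}
\item[(iii)] The solution aligns if the kernel satisfies
\begin{equation}\label{e:three}
\phi(x-y)+\phi(y-z)+\phi(z-x)>0\quad\text{for all }x,y,z\in\T^d.
\end{equation}
\end{itemize}
\end{theorem}

Part (i) says that the examples of \cite{DS} attract only a null set of data, even if each agent in them is replaced by a connected flock of any size and shape, and even if these flocks are allowed to graze each other forever. For the standard bump function every $m$ is admissible in (ii). Thus, apart from a null set, a solution whose velocities converge at any rate $t^{-1-\e}$ aligns, and does so exponentially fast.

Part (iii) proves the conjecture for all $N$ for a class of kernels that have non-aligning solutions. For instance, let $\phi$ be positive exactly on the open geodesic ball of radius $r_0$. The three mutual distances of three points on the circle are at most $\pi$ and add up to at most $2\pi$, so their squares add up to at most $2\pi^2$. Hence \eqref{e:three} holds if $r_0>\pi\sqrt{2d/3}$. Parallel geodesics out of each other's range exist if $r_0\leq\pi\sqrt{d-1}$, and the two conditions are compatible for $d\geq4$.

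What remains in (ii) is due to links that are arbitrarily weak. In many models of flocking this cannot occur, because a link is either absent or of definite strength, and the links are updated at discrete times. For such models we prove generic alignment in full. We say that a Borel kernel $\phi$ \emph{has a threshold} if it is positive on some nonempty open set, is $C^1$ on an open set of full measure, and
\begin{equation}\label{e:thr}
\phi(x)\in\{0\}\cup[\ell,\Lambda]\quad\text{for all }x,\qquad 0<\ell\leq\Lambda.
\end{equation}
The main example is $\phi=\Lambda\one_{|x|<r_0}$. We allow the weights of Cucker and Smale, and also those of Motsch and Tadmor \cite{MT}, for which we assume $\phi(0)>0$:
\[
a_{ij}(x)=\frac1N\phi(x_i-x_j)\qquad\text{or}\qquad a_{ij}(x)=\frac{\phi(x_i-x_j)}{\sum_k\phi(x_i-x_k)}.
\]
The first system is the discrete-time model of \cite{CS},
\begin{equation}\label{e:discrete}
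x_i(n+1)=x_i(n)+hv_i(n),\qquad v_i(n+1)=v_i(n)+h\sum_ja_{ij}(x(n))\,(v_j(n)-v_i(n)),
\end{equation}
where $0<h\leq\frac1{2\Lambda}$ for the first choice of weights and $0<h\leq\frac12$ for the second. The other runs in continuous time, with weights refreshed at intervals of any length $h>0$, in the spirit of the dwell time of \cite{JLM}:
\begin{equation}\label{e:sampled}
\dot x_i=v_i,\qquad\dot v_i=\sum_ja_{ij}(x(nh))\,(v_j-v_i),\qquad nh\leq t<(n+1)h.
\end{equation}

\begin{theorem}[Kernels with a threshold]\label{t:threshold}
Let $\phi$ have a threshold, and let $N$ and $d$ be arbitrary. Then almost every solution of \eqref{e:discrete}, and almost every solution of \eqref{e:sampled}, aligns.
\end{theorem}

Finally, we consider the noiseless Vicsek model \cite{V}, in which the $v_i$ are unit vectors and
\begin{equation}\label{e:Vicsek}
x_i(n+1)=x_i(n)+hv_i(n),\qquad v_i(n+1)=\frac{\sum_{j\in\mathcal N_i(n)}v_j(n)}{\big|\sum_{j\in\mathcal N_i(n)}v_j(n)\big|}.
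\end{equation}
We define the neighbors with a hysteresis $\e>0$, a device used in various forms in \cite{JE,Ch14}. Namely, $j\in\mathcal N_i(n)$ if the distance between $x_i(n)$ and $x_j(n)$ is at most $r_0$, or if it is at most $r_0+\e$ and $j\in\mathcal N_i(n-1)$. We set $\mathcal N_i(-1)=\emptyset$.

\begin{theorem}[Vicsek model]\label{t:Vicsek}
Let $d\geq2$ and $h,r_0,\e>0$. For almost every $N$-tuple of initial headings contained in an open hemisphere, and for all initial positions, the solution of \eqref{e:Vicsek} aligns.
\end{theorem}

We stress what is not proved. For smooth kernels of small range we do not obtain the generic alignment conjecture itself. Theorem~\ref{t:smooth} confines any failure on a set of positive measure to solutions with a non-cohesive cluster, and makes no claim that these are negligible. We also do not know whether Theorem~\ref{t:Vicsek} holds for $\e=0$.

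The idea of using phase volume and irrational motion on the torus in this problem is due to \cite{S}. The separation of fast and slow directions by cones and Riccati equations is classical, see e.g.\ \cite{F}. Our corrector is a linearized, multidimensional relative of the conserved quantities of the one-dimensional system used in \cite{HKPZ}.

\section{Preliminaries}\label{s:prelim}

We write $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$ and $\phi_{ij}=\phi(x_{ij})$. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$ and $e_{ij}=e_i-e_j$. We identify $(\R^d)^N$ with $\R^N\otimes\R^d$, and let $N\times N$ matrices act on the first factor. The system \eqref{e:CS} then reads
\[
\dot x=v,\qquad\dot v=-Lv,\qquad L=L(x)=\frac1N\sum_{i<j}\phi_{ij}\,e_{ij}e_{ij}^\top.
\]

\subsection{Convergence of velocities}
Let $\phi\in C^2$. The vector field grows linearly in $v$, so it generates a global flow $S_t$ of diffeomorphisms. Since $\phi\geq0$, Taylor's formula gives
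\begin{equation}\label{e:sqrt}
|\nabla\phi|^2\leq2\|\nabla^2\phi\|_\infty\,\phi.
\end{equation}
In particular $\sqrt\phi$ is Lipschitz.

We use the functionals
\[
\cV_p=\frac1{N^2}\sum_{i,j}|v_{ij}|^p,\qquad\cI_p=\frac p{N^2}\sum_{i,j}\phi_{ij}|v_{ij}|^p,
\]
which satisfy $\ddt\cV_p\leq-\frac1N\cI_p$ for $p\geq1$, see \cite[Section 2]{DS}. Consequently
\begin{equation}\label{e:diss}
\int_0^\infty(\cI_1+\cI_2)\dt<\infty.
\end{equation}
Thus $\dot v$ is integrable and $v(t)$ has a limit $v^\infty$. It also follows that $v_i^\infty=v_j^\infty$ whenever \eqref{e:persist} holds.

In discrete time the role of \eqref{e:diss} is played by a theorem of Chazelle \cite{Ch11}, which refines the convergence results of Lorenz \cite{L} and Moreau \cite{Mo}. We include a short version of his argument.

\begin{lemma}[Summability]\label{l:sum}
Let $\delta>0$ and let $W(n)$ be stochastic $N\times N$ matrices with positive diagonal. Suppose that all their nonzero entries are at least $\delta$, and that $W_{ij}(n)>0$ if and only if $W_{ji}(n)>0$. If $w(n+1)=W(n)w(n)$, then
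\[
\sum_{n=0}^\infty\ \sum_{i,j:\,W_{ij}(n)>0}|w_i(n)-w_j(n)|<\infty.
\]
In particular $w(n)$ converges, and $w_i,w_j$ have the same limit if $W_{ij}(n)>0$ infinitely often.
\end{lemma}

\begin{proof}
We may take the $w_i$ scalar. We show by induction on $N$ that the sum is at most $K_ND$, where $D=\max w(0)-\min w(0)$ and $K_N$ depends only on $N,\delta$ and increases with $N$. Clearly $K_1=0$.

Normalize $\min w(0)=0$, and let $I$ consist of one agent with $w_i(0)=D$. Each time $I$ is linked to its complement, enlarge it by all its neighbors. Between two enlargements, $I$ and its complement evolve as separate smaller systems. Such a period contributes at most $2K_{N-1}D$ to the sum, and $\min_Iw$ does not decrease during it. An enlargement contributes at most $N^2D$, and the new value of $\min_Iw$ is at least $\delta$ times the old one. There are at most $N-1$ enlargements. So the sum is at most $N(2K_{N-1}+N^2)D$ up to the time, possibly infinite, at which $I$ contains all agents. At that time all values lie in $[\delta^{N-1}D,D]$. Repeating the argument and summing a geometric series completes the induction.
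\end{proof}

\subsection{Resonances}
The set of resonant vectors
\[
\cR=\{u\in\R^d:\ k\cdot u\in2\pi\Z\ \text{ for some }k\in\Z^d\setminus\{0\}\}
\]
is a countable union of hyperplanes. Note that $0\in\cR$. We need Weyl's theorem for motions that are only asymptotically uniform.

\begin{lemma}[Equidistribution]\label{l:Weyl}
Let $u\notin\cR$. A $C^1$ curve $y(t)$ in $\T^d$ with $\dot y(t)\to u$ is equidistributed, and so is a sequence with $y(n+1)-y(n)\to u$.
\end{lemma}

\begin{proof}
For $k\neq0$ we have, respectively,
\[
\mathrm i(k\cdot u)\,e^{\mathrm ik\cdot y}=\ddt e^{\mathrm ik\cdot y}+o(1),\qquad
(e^{\mathrm ik\cdot u}-1)\,e^{\mathrm ik\cdot y(n)}=e^{\mathrm ik\cdot y(n+1)}-e^{\mathrm ik\cdot y(n)}+o(1).
\]
So the time averages of $e^{\mathrm ik\cdot y}$ tend to zero, and Weyl's criterion applies.
\end{proof}

Since $\phi$ has positive mean, every solution of \eqref{e:CS} therefore satisfies
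\begin{equation}\label{e:res}
v_i^\infty-v_j^\infty\in\cR\quad\text{if $i$ and $j$ belong to different clusters.}
\end{equation}

\section{Alignment for smooth kernels}

Fix a partition of $\{1,\dots,N\}$, and write $i\sim j$ if $i$ and $j$ lie in the same block. Let $H\subset(\R^d)^N$ be the space of vectors that are constant on each block. Let $P$ be the orthogonal projection onto $H$, which averages over the blocks, and let $Q=\Id-P$. We deduce Theorem~\ref{t:smooth} from the following statement.

\begin{proposition}[Absolute continuity of limiting velocities]\label{p:ac}
Let $Z$ be the set of data whose clusters are the given blocks and are all cohesive. If $R\subset H$ is a Borel set of measure zero in $H$, then the set of data in $Z$ with $v^\infty\in R$ has measure zero.
\end{proposition}

\subsection{Reduction to uniform estimates}
We measure the errors by the quantity $a(t)\geq0$ defined by
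\[
a^2=\sum_{i\sim j}\phi_{ij}|v_{ij}|^2+\sum_{i\not\sim j}\phi_{ij}.
\]
For $\lambda,\e\in(0,1]$ let $Y=Y(\lambda,\e)$ be the closed set of data whose solutions satisfy, for all $t\geq0$,
\begin{gather}
|v|\leq1/\lambda,\qquad q\cdot Lq\geq\lambda|q|^2\quad\text{for all }q\in H^\perp,\label{e:Y1}\\
\sum_{i\sim j}|v_{ij}|^2+\sum_{i\not\sim j}\phi_{ij}\leq\e^2,\qquad\int_0^\infty a^2\dt\leq1.\label{e:Y2}
\end{gather}
Consider a datum $z\in Z$. Its velocities are bounded, and cohesion gives \eqref{e:Y1} for some $\lambda$ and all large times. For $i\sim j$ we have $v_{ij}\to0$. For $i\not\sim j$ the function $\phi_{ij}$ is integrable and Lipschitz in time, so it tends to zero. Also, $a^2$ is integrable by \eqref{e:diss}. Hence, whatever numbers $\e_k\in(0,1]$ are chosen,
\begin{equation}\label{e:cover}
Z\subset\bigcup_{k,n\geq1}S_n^{-1}\,Y(1/k,\e_k).
\end{equation}

From now on $\lambda$ is fixed and $\mu=\lambda/4$. The constants $C,c>0$ depend only on $N,d,\phi,\lambda$, and $\e$ is small in terms of them. We slice $Y$ by fixing the internal velocities. For $q\in H^\perp$ put
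\[
Y_q=\{(x,p)\in\T^{Nd}\times H:\ (x,p+q)\in Y\},\qquad F_t(x,p)=(x(t),Pv(t)),
\]
where $(x(t),v(t))=S_t(x,p+q)$. So $F_t$ is a $C^1$ map of $\T^{Nd}\times H$ into itself. We show that on $Y_q$ it neither contracts volume by more than a fixed factor, nor folds.

\subsection{The corrected volume}

\begin{lemma}[Jacobian bound]\label{l:Jac}
If $\e$ is small enough, then $\det\nabla F_t\geq c$ on $Y_q$ for all $t\geq0$ and $q\in H^\perp$.
\end{lemma}

\begin{proof}
The linearization of \eqref{e:CS} along a solution starting in $Y$ is
\[
\dot\xi=\eta,\qquad\dot\eta=-L\eta+A\xi,\qquad
A=-\frac1N\sum_{i<j}\big(e_{ij}e_{ij}^\top\big)\otimes\big(v_{ij}\nabla\phi(x_{ij})^\top\big).
\]
By \eqref{e:sqrt} and \eqref{e:Y1}, $|\nabla\phi(x_{ij})||v_{ij}|\leq Ca$ for all pairs. Moreover $Pe_{ij}=0$ for $i\sim j$. Therefore
\begin{equation}\label{e:sizes}
|A|+|\dot L|\leq Ca,\qquad|LP|+|PL|\leq Ca^2,\qquad a\leq C\e.
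\end{equation}
We know that $a^2$ is integrable, but not that $a$ is. So the terms of first order in $a$ have to cancel.

\smallskip
\emph{Step 1: the corrector.} Let $M$ be the restriction of $QL$ to $H^\perp$. It is symmetric and $M\geq\lambda$. Put $G=M^{-1}Q$. Then
\[
GP=0,\qquad GLQ=Q,\qquad\dot G=-G\dot LG,\qquad|G|\leq C,\qquad|\dot G|\leq Ca.
\]
The operators $P,Q,L,G$ all come from $N\times N$ matrices. Let $\Delta(t)$ be the determinant of $QL$ on the subspace $Q\R^N$ of $\R^N$, so that $c\leq\Delta\leq C$. (If all blocks are singletons, then $G=0$ and $\Delta=1$.) Jacobi's formula gives the key identity
\begin{equation}\label{e:key}
\ddt\ln\Delta=\frac1N\sum_{i<j}(e_{ij}\cdot Ge_{ij})\,\nabla\phi(x_{ij})\cdot v_{ij}=-\tr(GA),
\end{equation}
where the trace is taken in $\R^N\otimes\R^d$.

We pass to the variables
\[
\zeta=\mu(\xi+G\eta),\qquad\alpha=P\eta,\qquad\theta=Q\eta.
\]
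Thus $\xi=\zeta/\mu-G\theta$. Since $GL\theta=\theta$, the internal velocity drops out of the leading term in the equation for $\zeta$, and we obtain
\[
\begin{split}
\dot\zeta&=\mu\alpha-\mu GL\alpha+\mu\dot G\theta+GA(\zeta-\mu G\theta),\\
\dot\alpha&=-PL(\alpha+\theta)+PA(\zeta/\mu-G\theta),\\
\dot\theta&=-M\theta-QL\alpha+QA(\zeta/\mu-G\theta).
\end{split}
\]
With $s=(\zeta,\alpha)$ and $Js=(\mu\alpha,0)$, this system has the form
\begin{equation}\label{e:block}
\dot s=(J+E_1)s+E_2\theta,\qquad\dot\theta=-M\theta+E_3s+E_4\theta,
\end{equation}
where $|E_k|\leq Ca$ by \eqref{e:sizes}. The diagonal blocks of $J+E_1$ are $GA$ and $-PLP$. So, by \eqref{e:key},
\begin{equation}\label{e:trace}
\tr(J+E_1)=-\ddt\ln\Delta+O(a^2).
\end{equation}

\smallskip
\emph{Step 2: the tangent space of the slice.} Variations within the slice are the solutions of \eqref{e:block} with $\theta(0)=0$. They are given by $s(t)=X(t)s(0)$ and $\theta(t)=B(t)s(t)$, where
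\[
\begin{aligned}
\dot B&=-MB+E_3+E_4B-B(J+E_1+E_2B),&\qquad B(0)&=0,\\
\dot X&=(J+E_1+E_2B)X,& X(0)&=\Id,
\end{aligned}
\]
for as long as $B$ exists. Let $b$ be the Hilbert--Schmidt norm of $B$. Since $M\geq\lambda$ and the operator norm of $J$ is $\mu=\lambda/4$, as long as $b\leq1$ we have
\[
\ddt b^2\leq-2\lambda b^2+2\mu b^2+Cab\leq-\lambda b^2+Ca^2.
\]
Recall that $a\leq C\e$. For small $\e$ it follows that $B$ exists for all $t\geq0$, and
\begin{equation}\label{e:b}
b\leq C\e,\qquad\int_0^\infty b^2\dt\leq C\int_0^\infty a^2\dt\leq C.
\end{equation}

\smallskip
\emph{Step 3: the determinant.} By Liouville's formula and \eqref{e:trace},
\[
\Big|\ddt\ln\big(\Delta\det X\big)\Big|\leq C(a^2+ab).
\]
The right hand side has integral at most $C$, by \eqref{e:Y2} and \eqref{e:b}. Since $c\leq\Delta\leq C$, we get $\det X(t)\geq c$.

It remains to remove the corrector. At time $0$ we have $(\mu\xi,\alpha)=s(0)$, and at time $t$
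\[
(\mu\xi,\alpha)=s-(\mu GBs,0)=(\Id+O(\e))\,X(t)s(0).
\]
The differential $\nabla F_t$ takes $(\xi,\alpha)(0)$ to $(\xi,\alpha)(t)$. Hence it is conjugate to $(\Id+O(\e))X(t)$, and the lemma follows.
\end{proof}

On the torus a Jacobian bound is not enough, because $F_t$ could wrap the slice many times over the same small set. The next lemma excludes this. The two solutions compared in its proof need not be close to each other.

\begin{lemma}[No folding]\label{l:inj}
If $\e$ is small enough, then $F_T$ is injective on $Y_q$ for all $T\geq0$ and $q\in H^\perp$.
\end{lemma}

\begin{proof}
Let $(x,v)$ and $(x',v')$ be two solutions starting in $Y$ with
\[
Qv(0)=Qv'(0),\qquad x(T)=x'(T),\qquad Pv(T)=Pv'(T).
\]
Put $\eta=v-v'$, $\alpha=P\eta$, $\theta=Q\eta$ and $\xi(t)=-\int_t^T\eta$. Then $x-x'=\xi$ modulo $2\pi$, and
\[
\dot\xi=\eta,\qquad\dot\eta=-L\eta+f,\qquad f=(L'-L)v',
\]
where $L=L(x)$ and $L'=L(x')$. Since $\sqrt\phi$ is Lipschitz,
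\[
|f|\leq C|\xi|\sum_{i,j}\Big(\sqrt{\phi_{ij}}+\sqrt{\phi'_{ij}}\Big)|v'_{ij}|\leq C\e|\xi|.
\]
Indeed, by \eqref{e:Y2} the factor $|v'_{ij}|$ is small if $i\sim j$, and the factor in parentheses is small if $i\not\sim j$.

Consider the indefinite form
\[
\cQ=|\theta|^2-|\alpha|^2-\mu^2|\xi|^2.
\]
We use \eqref{e:Y1}, the bound $|LP|\leq C\e^2$, and $2\mu^2|\xi||\eta|\leq\mu(\mu^2|\xi|^2+|\eta|^2)$ to find
\[
\ddt\cQ\leq-2\lambda|\theta|^2+(\mu+C\e)\big(|\theta|^2+|\alpha|^2+\mu^2|\xi|^2\big)\leq-\lambda\cQ,
\]
provided $\mu+C\e\leq\lambda$. Since $\theta(0)=0$, we have $\cQ(0)\leq0$, and hence $\cQ(T)\leq0$. But $\cQ(T)=|\theta(T)|^2$. So the two solutions agree at time $T$, and therefore at all times.
\end{proof}

\subsection{Generic alignment}

\begin{proof}[Proof of Proposition~\ref{p:ac}]
Choose $\e_k$ so that both lemmas hold for $\lambda=1/k$. The maps $S_n$ preserve null sets and do not change $v^\infty$, and $v^\infty=Pv^\infty$ on $Z$. By \eqref{e:cover} and Fubini's theorem, it suffices to show that for each $k$ and $q$ the set
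\[
E=\{(x,p)\in Y_q:\ Pv^\infty\in R\}
\]
has measure zero in $\T^{Nd}\times H$.

Let $U\subset H$ be an open set containing $R$. Let $D_n$ be the set of points of $Y_q$ for which $Pv(t)\in U$ at all integer times $t\geq n$. These Borel sets increase with $n$ and cover $E$. By Lemmas~\ref{l:Jac} and~\ref{l:inj} and the area formula,
\[
c\,|D_n|\leq\int_{D_n}|\det\nabla F_n|=|F_n(D_n)|\leq(2\pi)^{Nd}|U|.
\]
Thus $|E|\leq C|U|$, and $|U|$ can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth} (i)]
Consider a partition with at least two blocks and pick $i\not\sim j$. The set $R=\{p\in H:\ p_i-p_j\in\cR\}$ has measure zero in $H$. By \eqref{e:res}, every datum in $Z$ has $v^\infty\in R$. So $Z$ is a null set by Proposition~\ref{p:ac}. There are finitely many partitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth} (ii)]
Take a datum for which (i) holds, and suppose that \eqref{e:slow} fails. Then $|v(t)-v^\infty|\lesssim t^{-\gamma}$ for some $\gamma>1+\frac1m$. Let $i,j$ be a pair satisfying \eqref{e:persist}. Since $v_i^\infty=v_j^\infty$, the difference $x_{ij}$ has a limit $x_{ij}^\infty$, and is within $O(t^{1-\gamma})$ of it. If $\phi(x_{ij}^\infty)$ were zero, the Lipschitz continuity of $\phi^{1/m}$ would give
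\[
\phi_{ij}(t)\lesssim t^{-m(\gamma-1)},
\]
which is integrable at infinity, contrary to \eqref{e:persist}. Hence $\phi_{ij}$ has a positive limit for every such pair, and all clusters are cohesive.

By (i) there is a single cluster. So for large $t$ the Laplacian $L$ is uniformly positive on vectors with zero mean, and $|v-\bar v|$ decays exponentially. The points $x_i-t\bar v$ converge, and the pairs \eqref{e:persist} connect the limiting configuration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth} (iii)]
By compactness, the left hand side of \eqref{e:three} is at least some $c_0>0$. Suppose that a solution has more than one cluster. Given $i,j$ in one cluster, choose $k$ in another. Then $\phi_{ik}$ and $\phi_{jk}$ are integrable and Lipschitz in time, so they tend to zero. Hence $\liminf_{t\to\infty}\phi_{ij}\geq c_0$, and all clusters are cohesive. By (i) this happens only on a null set. So almost every solution has one cluster, and it aligns.
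\end{proof}

\section{Alignment for kernels with a threshold}

With a threshold, two groups with different limiting velocities stop interacting after a finite time. Each group may still have a complicated internal dynamics, with links that switch forever. For the Motsch--Tadmor weights this dynamics even changes the limiting velocity of the group. We avoid analyzing it by using the symmetries of the separated system.

\subsection{Cucker--Smale and Motsch--Tadmor systems}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Let $(L(x)v)_i=\sum_ja_{ij}(x)v_{ij}$. For \eqref{e:sampled} we write $(x(n),v(n))$ for the state at time $nh$. One step of either system is a map
\[
\Psi(x,v)=\big(x+K(x)v,\ W(x)v\big),
\]
where, respectively,
\[
W=\Id-hL,\quad K=h\Id,\qquad\text{or}\qquad W=e^{-hL},\quad K=\int_0^he^{-tL}\dt.
\]

\smallskip
\emph{Step 1: convergence.} By \eqref{e:thr}, the nonzero weights $a_{ij}$ are at least some $a_0>0$. In the first case the restriction on $h$ gives $W_{ii}>\frac12$. So $W$ is stochastic and strictly diagonally dominant, hence invertible. In the second case $W$ is stochastic and invertible as well. Writing $W=e^{-h\kappa}e^{h(\kappa-L)}$ with $\kappa=\max(1,\Lambda)$, we see that
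\[
W_{ij}\geq e^{-h\kappa}\frac{(ha_0)^k}{k!}
\]
if $i$ and $j$ are at distance $k$ in the communication graph, while $W_{ij}=0$ if they lie in different components. In both cases Lemma~\ref{l:sum} applies, and $W_{ij}>0$ whenever $\phi_{ij}>0$. So $v(n)$ has a limit $v^\infty$, and agents that are linked infinitely often have the same limit. Moreover,
\begin{equation}\label{e:incr}
x_i(n+1)-x_i(n)\to hv_i^\infty.
\end{equation}
This is clear for \eqref{e:discrete}. For \eqref{e:sampled}, the velocity of agent $i$ during the $n$-th step is a convex combination of those $v_j(n)$ with $W_{ij}>0$, and these differ from $v_i(n)$ by $o(1)$.

\smallskip
\emph{Step 2: preimages of null sets are null.} The matrices $W,K$ are $C^1$ functions of $x$ on an open set of full measure. For $x$ in this set, $\det\nabla\Psi(x,v)$ is a polynomial in $v$, whose value at $v=0$ is $\det W(x)\neq0$. Thus $\Psi$ is a local diffeomorphism on an open set of full measure. It follows that $\Psi^{-n}(E)$ is a null set whenever $E$ is.

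\smallskip
\emph{Step 3: separated solutions.} Let $I$ be a nonempty proper set of agents. Let $E_I$ be the set of data for which no agent of $I$ is ever linked to an agent outside $I$. We claim that $E_I$ is a null set.

Consider the auxiliary system in which $\phi_{ij}$ is replaced by $0$ whenever exactly one of $i,j$ lies in $I$. Step 1 applies to it, so it has limiting velocities $\tilde v^\infty$ for all data. Fix $i\in I$ and $j\notin I$, and define the Borel function
\[
u(x,v)=h\big(\tilde v_i^\infty-\tilde v_j^\infty\big).
\]
Add a vector $w\in\R^d$ to the initial velocities of all agents in $I$. In the auxiliary system this adds $w$ to their velocities and $nhw$ to their positions at step $n$, and changes nothing else, because the weights depend only on relative positions within each group. So $u$ is replaced by $u+hw$. Since $\cR$ is a null set, Fubini's theorem shows that $\{u\in\cR\}$ is a null set.

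On $E_I$ the true and the auxiliary solutions coincide. If $u\notin\cR$ at a point of $E_I$, then by \eqref{e:incr} and Lemma~\ref{l:Weyl} the sequence $x_{ij}(n)$ enters an open set on which $\phi>0$. This contradicts the definition of $E_I$. Hence $E_I\subset\{u\in\cR\}$, which proves the claim.

\smallskip
Suppose now that a solution does not align, and let $I=\{i:\ v_i^\infty=v_1^\infty\}$. By Step 1, links between $I$ and its complement occur only finitely many times. So the datum belongs to $\bigcup_{I,n}\Psi^{-n}(E_I)$, which is a null set by Steps 2 and 3.
\end{proof}

\begin{remark}
Step 3 applies to \eqref{e:CS} as well, with the flow $S_t$ in place of $\Psi$. Together with Theorem~\ref{t:smooth} it shows that, apart from a null set, a non-aligning solution for a $C^2$ kernel must be degenerate in two ways at once. Agents with different limiting velocities must come into contact at arbitrarily large times, and some cluster must fail to be cohesive.
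\end{remark}

\subsection{The Vicsek model}
The system \eqref{e:Vicsek} is not Galilean invariant, and its step can map a set of positive measure into a null set. We use rotations of the headings instead.

\begin{proof}[Proof of Theorem~\ref{t:Vicsek}]
Let $\Omega$ be the set of $N$-tuples of unit vectors contained in some open hemisphere. It is open and invariant under simultaneous rotations. For initial headings in $\Omega$, choose a unit vector $e$ with $v_i(0)\cdot e>0$ for all $i$. This inequality is preserved, and in the variables $w_i=v_i/(v_i\cdot e)$ the update of the headings reads
\[
w_i(n+1)=\frac{\sum_{j\in\mathcal N_i(n)}(v_j(n)\cdot e)\,w_j(n)}{\sum_{j\in\mathcal N_i(n)}v_j(n)\cdot e}.
\]
The $w_i$ stay in the convex hull of their initial values, so $v_j\cdot e=1/|w_j|$ is bounded below. Hence Lemma~\ref{l:sum} applies, for any sequence of undirected neighbor graphs with $i\in\mathcal N_i(n)$. The map $w\mapsto w/|w|$ is Lipschitz for $|w|\geq1$. So the headings converge, and
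\begin{equation}\label{e:Vsum}
\sum_n\sum_i\sum_{j\in\mathcal N_i(n)}|v_{ij}(n)|<\infty.
\end{equation}

If a link $ij$ is created at time $n_0$ and first absent again at time $n_1$, then $h\sum_{n_0\leq n<n_1}|v_{ij}(n)|>\e$. By \eqref{e:Vsum} only finitely many links are ever broken. So along every solution the sequence of neighbor graphs is eventually constant.

There are countably many eventually constant sequences $\Gamma$ of graphs. For each of them, let $v^\Gamma$ be the limit of the headings when they are updated along the prescribed graphs $\Gamma$. This is a Borel function on $\Omega$ which commutes with rotations. If $u\neq0$, then the set of $O\in SO(d)$ with $Ou\in\cR$ has Haar measure zero, because a hyperplane meets a sphere in a null set when $d\geq2$. By Fubini's theorem and the rotation invariance of the measure on $\Omega$, the set
\[
E=\bigcup_{\Gamma,i,j}\big\{v\in\Omega:\ h(v_i^\Gamma-v_j^\Gamma)\in\cR\setminus\{0\}\big\}
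\]
has measure zero.

Take initial headings in $\Omega\setminus E$ and any initial positions. Then $v^\infty=v^\Gamma$ for the sequence $\Gamma$ which the solution follows. If $v_i^\infty\neq v_j^\infty$, then $h(v_i^\infty-v_j^\infty)\notin\cR$. By Lemma~\ref{l:Weyl} the agents $i$ and $j$ are neighbors infinitely often, which contradicts \eqref{e:Vsum}. So the solution aligns.
\end{proof}

\end{document}
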